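# Integral Tests and Darling–Erdős Theorems for Self-Normalized Sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_n$ and $V_n^2$ be the sum and the sum of squares of $n$ i.i.d. random variables. For regular boundaries $\phi$ of at least iterated logarithm size, we prove an integral test that decides whether $S_n\ge V_n\phi(V_n)$ infinitely often. Nothing is assumed about the distribution. When $S_n$ is attracted without centering to a normal or stable law that charges $(0,\infty)$, we show that $\max_{k\le n}S_k/V_k$ has a Gumbel limit, and we identify the norming. As an application, we find a necessary and sufficient condition for the classical Darling–Erdős norming in the domain of attraction of the normal law. Both this norming and the classical Kolmogorov–Erdős test can fail there, even for symmetric variables.

**Keywords:** self-normalization, Kolmogorov–Erdős test, Darling–Erdős theorem, moderate deviation, domain of attraction

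*MSC 2010 subject classification:* 60F15, 60F05, 60G70

## 1. Introduction and main results

The central limit theorem and the law of the iterated logarithm (LIL) for self-normalized sums hold throughout the domain of attraction of the normal law; see the survey [19]. The two standard refinements of the LIL are less well understood.

Let $X,X_1,X_2,\dots$ be i.i.d. with $P(X\ne0)>0$. Write $\log_2=\log\log$, $\log_3=\log\log\log$ and $0/0=0$, and put
$$S_n=\sum_{i=1}^nX_i,\qquad V_n^2=\sum_{i=1}^nX_i^2,\qquad T_n=\max_{k\le n}\frac{S_k}{V_k},\qquad \ell(z)=EX^2I(|X|\le z).$$
In self-normalized form, the two refinements read as follows.

1. *The Kolmogorov–Erdős test.* For every positive nondecreasing sequence $\phi_n$,
$$P(S_n\ge\phi_nV_n\ \text{i.o.})=0\text{ or }1\quad\text{according as}\quad\sum_n\frac{\phi_n}{n}e^{-\phi_n^2/2}<\infty\text{ or }=\infty.\tag{1.1}$$
2. *The Darling–Erdős theorem* [4]. With $a_n=(2\log_2n)^{1/2}$ and $b_n=2\log_2n+\frac12\log_3n-\frac12\log(4\pi)$,
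$$P(a_nT_n-b_n\le t)\to\exp(-e^{-t}),\qquad t\in\mathbb R.\tag{1.2}$$

Suppose first that $EX=0$, $EX^2=1$ and $V_n$ is replaced by $\sqrt n$. Feller [7] proved the test when $EX^2I(|X|>z)=O(1/\log_2z)$. Einmahl [6] showed that the limit law holds exactly when this quantity is $o(1/\log_2z)$.

For self-normalized sums, Griffin and Kuelbs [11] proved (1.1) for symmetric variables with finite variance. Csörgő, Szyszkowicz and Wang [3] proved (1.1) and (1.2) when $EX=0$, $\ell$ is slowly varying and
$$\ell(z^2)\le C\ell(z).\tag{1.3}$$
To our knowledge, it has remained open whether (1.3) can be dropped, and what replaces (1.1) and (1.2) for heavier tails. The results we know in that range concern the LIL itself [9, 10, 13, 18]. The recent work [15] treats a different maximum, $\max_{k\le n}S_k/V_n$.

We answer both questions. For comparison, recall the device by which Ge, Sang and Shao [8], following Shao [18], obtained moderate deviations and an LIL for degenerate $U$-statistics. A deviation of size $x$ at time $n$ is assigned to one truncation level $z$, given by $n\ell(z)=x^2z^2$, and is analyzed at that level.

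This yields the exponent up to a factor $1+o(1)$, which is too coarse for (1.1) and (1.2). We take a level $z$ as the index and leave $n$ free. At each level the deviation becomes a ruin problem, whose exponent is exactly
$$\theta(z)=\sup\Big\{t\ge0:\ E\exp\Big(t\Big(\frac Xz-\frac{X^2}{2z^2}\Big)\Big)\le1\Big\}\in[0,\infty].\tag{1.4}$$

Consider positive functions $\phi$ such that, for all large $v\le v'$,
$$0\le\phi^2(v')-\phi^2(v)\le C\log(v'/v),\qquad\text{and}\qquad\liminf_{v\to\infty}\frac{\phi^2(v)}{\log_2v}>0.\tag{1.5}$$
Define
$$J(\phi)=\int^\infty(1+h)e^{-h^2/2}\,\frac{dv}v,\qquad h=\phi(v)\sqrt{\theta(v/\phi(v))},$$
where the integrand is $0$ if $h=\infty$.

**Theorem 1.1.** *For every distribution of $X$ and every $\phi$ satisfying (1.5),*
$$P\big(S_n\ge V_n\phi(V_n)\ \text{i.o.}\big)=0\text{ or }1\quad\text{according as}\quad J(\phi)<\infty\text{ or }=\infty.$$

Next suppose that, for some $B_n>0$,
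$$S_n/B_n\Rightarrow Y_1,\qquad Y_1\text{ nondegenerate},\quad P(Y_1>0)>0.\tag{1.6}$$
Then $Y_1$ is strictly stable with index $\alpha\in(0,2]$. Let $Y$ be the corresponding Lévy process, let $[Y]$ be its quadratic variation, and put $L=Y-[Y]/2$. Define $\theta_0>0$ and $H>0$ by
$$Ee^{\theta_0L_1}=1,\qquad H=\lim_{a\to\infty}e^{\theta_0a}P\big(\sup_tL_t>a\big).$$
These constants exist by Lemma 4.1, and both equal $1$ when $\alpha=2$. Set
$$\Lambda_n(x)=Hx\sqrt{\frac{\theta_0}{2\pi}}\int_1^{B_n}e^{-\theta(z)x^2/2}\,\frac{dz}z.$$

**Theorem 1.2.** *Under (1.6), for every sequence $x_n\to\infty$,*
$$P(T_n\le x_n)-e^{-\Lambda_n(x_n)}\to0.\tag{1.7}$$
*If $\gamma_n$ is the largest root of $\Lambda_n(x)=1$, then $\gamma_n^2\sim2\theta_0^{-1}\log_2n$ and*
$$P\big(\theta_0\gamma_n(T_n-\gamma_n)\le t\big)\to\exp(-e^{-t}),\qquad t\in\mathbb R.$$

We apply these results to the classical statements.

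**Theorem 1.3.** *Let $EX=0$ and let $\ell$ be slowly varying. Put $\varepsilon(z)=z^2P(|X|>z)/\ell(z)$ and $u(Z)=\log_2Z+\frac12\log_3Z$.*

*(i) The limit law (1.2) holds if and only if*
$$Q(Z):=\frac1{\log Z}\int_1^Ze^{(1-\theta(z))u(Z)}\,\frac{dz}z\to1\qquad\text{as }Z\to\infty.$$

*(ii) If $\varepsilon(z)=o(1/\log_2z)$, then (1.2) holds. If $\varepsilon(z)=O(1/\log_2z)$, then (1.1) holds.*

*(iii) Both hold if $\log\ell(z)=O((\log z)^\beta)$ for some $0<\beta<1$.*

Condition (1.3) forces $\log\ell(z)=O(\log_2z)$, so part (iii) goes well beyond it. Some restriction is nevertheless needed.

**Theorem 1.4.** *Let $EX=0$, $P(|X|>z)\sim z^{-2}e^{w(\log z)}$ and $P(X<-z)/P(|X|>z)\to q$. Let $c>0$, and put $\kappa=\sqrt{2\pi e}\,(\Phi(1)-q)-1$, where $\Phi$ is the standard normal distribution function. In both cases below, $X$ is in the domain of attraction of the normal law.*

*(i) If $w(s)=cs/\log s$, then $P(a_nT_n-b_n\le t)\to\exp(-e^{-t-\kappa c})$.*

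*(ii) If $w(s)=cs\log_2s/\log s$, then*
$$P\big(S_n\ge V_n(2\log_2n+a\log_3n)^{1/2}\ \text{i.o.}\big)=\begin{cases}0,&a>3-2\kappa c,\\1,&a<3-2\kappa c.\end{cases}$$

**Remark 1.1.** The test (1.1) would put the threshold in (ii) at $a=3$. We have $\kappa\approx0.41$ for symmetric $X$, and $\kappa\approx-1.66$ for $q=1$. So the classical test can fail in either direction. Part (i) shows that $o$ cannot be replaced by $O$ in the first assertion of Theorem 1.3(ii).

**Remark 1.2.** Several tools come from earlier work. The linearization (2.1), and a form of the equation for $\theta_0$, appear in Shao [18]; see also [13]. Mixtures of exponential martingales are due to Robbins and Siegmund [16] and were applied to self-normalized processes in [5]. Sasai, Miyabe and Takemura [17] used them to prove a Kolmogorov–Erdős test for martingales with restricted increments. Our change of measure and treatment of the overshoot follow ideas of Lai and Siegmund [14] and Siegmund and Yakir [20].

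## 2. Proofs

The letters $c,C$ denote positive constants that may depend on the law of $X$ and on $\phi$. Put
$$\xi_z=\frac Xz-\frac{X^2}{2z^2}\le\frac12,\qquad W_n(z)=\frac{S_n}z-\frac{V_n^2}{2z^2}.$$
Thus $W_n(z)$ is a random walk with steps distributed as $\xi_z$. When $V_n>0$,
$$\frac{S_n^2}{2V_n^2}=W_n(z)+\rho_n(z),\qquad\rho_n(z)=\frac12\Big(\frac{S_n}{V_n}-\frac{V_n}z\Big)^2.\tag{2.1}$$
Also, $S_n\le xV_n$ implies $W_n(z)\le x^2/2$ for all $z$.

Suppose that $EX^2<\infty$ and $EX>0$. Then $\theta(z)=0$ for large $z$, so $J(\phi)=\infty$. Moreover $S_n/V_n$ is of order $\sqrt n$, while $\phi(V_n)=O(\sqrt{\log n})$. So Theorem 1.1 holds in this case, and the other theorems exclude it. In every other case
$$-\infty\le E\xi_z<0\quad\text{for all }z>0,$$
and we assume this from now on.

**Lemma 2.1.**

*(a) $\theta(z)>0$. For finite $t\in[0,\theta(z)]$, the sequence $e^{tW_n(z)}$ is a supermartingale. It is a martingale if $t=\theta(z)$.*

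*(b) $\theta(z')\le(z'/z)\theta(z)$ for $z'\ge z$.*

*(c) For each $Z$, $\sup_{z\le Z}W_n(z)\to-\infty$ a.s. In particular, $\limsup S_n/V_n^2\le0$ a.s.*

**Proof.** The function $t\mapsto Ee^{t\xi_z}$ is finite, continuous and convex on $[0,\infty)$, with right derivative $E\xi_z<0$ at $0$. This gives (a). For fixed $t/z$, the variable $t\xi_z=(t/z)(X-X^2/(2z))$ is nondecreasing in $z$, which gives (b). Finally, $zW_n(z)\le ZW_n(Z)$ for $z\le Z$, and $W_n(Z)\to-\infty$ by the strong law. ∎

### 2.1 A change of variable

Since $V_n\to\infty$ a.s., we may take $\phi$ to be constant on $[0,v_0]$, with $v_0$ large. By (1.5), the map $v\mapsto z=v/\phi(v)$ is then an increasing bijection of $(0,\infty)$, and it is bi-Lipschitz in logarithmic coordinates. Define $x(z)=\phi(v)$. For large enough $v_0$,
$$0\le x^2(z')-x^2(z)\le C_1\log(z'/z)\quad(z'\ge z),\qquad x^2(e^2z)\le2x^2(z).\tag{2.2}$$

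By the last condition in (1.5), we can fix $K$ with $\int^\infty x(z)e^{-Kx^2(z)/2}dz/z<\infty$. In Sections 2 and 3 we write
$$\vartheta=\min(\theta,K),\qquad h(z)=x(z)\sqrt{\vartheta(z)},\qquad f=(1+h)e^{-h^2/2}.$$
Then $\vartheta$ also satisfies Lemma 2.1(b). The set $\{\theta\ge K\}$ contributes a finite amount to $\int^\infty f\,dz/z$, and this integral converges if and only if $J(\phi)<\infty$.

For $V>0$, put $z_*=V/\phi(V)$ and $r=z_*/z$. On the boundary $S=V\phi(V)$ we have
$$\frac Sz-\frac{V^2}{2z^2}=\frac{x^2(z_*)}2\big(1-(1-r)^2\big).\tag{2.3}$$
The left side is increasing in $S$.

### 2.2 The upper class part of Theorem 1.1

**Proposition 2.1.** *For every $z_0>0$,*
$$P\big(S_n\ge V_n\phi(V_n)\text{ and }V_n/\phi(V_n)\ge z_0\text{ for some }n\big)\le C\int_{z_0}^\infty f(z)\frac{dz}z.$$

**Proof.** We may assume that the integral is finite. It is the initial value of the nonnegative supermartingale
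$$M_n=\int_{z_0}^\infty e^{\vartheta(z)W_n(z)}f(z)\frac{dz}z.$$
By the maximal inequality, it suffices to show that $M_n\ge c$ whenever $S_n\ge V_n\phi(V_n)$ and $z_*=V_n/\phi(V_n)\ge z_0$.

Let $z=z_*e^s$ with $0\le s\le1$, and write $h_s=h(z)$. By (2.2) and (2.3),
$$W_n(z)-x^2(z)/2\ge-C_1/2-x^2(z)s^2/2.$$
Hence
$$M_n\ge e^{-KC_1/2}\int_0^1(1+h_s)e^{-s^2h_s^2/2}\,ds.$$

Lemma 2.1(b) and (2.2) give $h_{s'}\le3h_s$ for $0\le s\le s'\le1$. Let $s_1$ be the infimum of the $s\in[0,1]$ with $sh_s>1$, with $s_1=1$ if there is none. Then $s_1>0$, and $sh_s\le1$ for $s<s_1$.

If $s_1=1$, the last integral is at least $e^{-1/2}$. Otherwise $s'h_{s'}>1$ for some $s'\in[s_1,\min(2s_1,1)]$. Then $h_s\ge1/(6s_1)$ for $s<s_1$, and the integral is at least $e^{-1/2}/6$. ∎

If $J(\phi)<\infty$, letting $z_0\to\infty$ shows that the probability in Theorem 1.1 is $0$.

## 3. The lower class part of Theorem 1.1

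Assume that $J(\phi)=\infty$.

**Lemma 3.1.** *There is a constant $C_2\ge1$ with the following property. For every $z_0$, some probability measure $m$, carried by a bounded subset of $\{z\ge z_0:\theta(z)<K\}$, satisfies*
$$\int\exp\Big\{\theta(z)\Big(\frac Sz-\frac{V^2}{2z^2}\Big)\Big\}m(dz)\le C_2\qquad\text{whenever }V>0\text{ and }S\le V\phi(V).\tag{3.1}$$

**Proof.** Write $W=S/z-V^2/(2z^2)$ and $s=\log r$. By (2.2) and (2.3),
$$W\le\begin{cases}0,&r>e,\\ x^2(z)/2+C_1/2-x^2(z)s^2/16,&|s|\le1,\\ x^2(z)\,r(2-r)/2,&r<1/e.\end{cases}\tag{3.2}$$
In particular, $W\le x^2(z)/2+C_1/2$ in all three cases.

Suppose that $h$ is bounded along some sequence $z_j\to\infty$. Then $\theta(z_j)<K$ for large $j$, and we take $m$ to be the point mass at such a $z_j$.

Suppose now that $h(z)\to\infty$. Let $\Gamma_0=\{z:\vartheta(z)>8\vartheta(e^2z)\}$. On $\Gamma_0$ we have $h(e^2z)\le h(z)/2$, so $f(z)\le f(e^2z)/2$ for large $z\in\Gamma_0$. Since $f\le2$, for large $z_0$ and all $Z>z_0$,
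$$\int_{z_0}^ZfI_{\Gamma_0}\frac{dz}z\le\frac12\int_{z_0}^Zf\frac{dz}z+2.$$
It follows that $f\,dz/z$ has infinite mass near infinity on $\Gamma=\{\theta<K\}\setminus\Gamma_0$. Let $m$ be its restriction to $\Gamma\cap[z_0,Z]$, with $Z$ chosen so that the mass is $1$. We treat the three ranges in (3.2) separately.

*The range $r>e$.* This contributes at most $1$.

*The range $|s|\le1$.* If $z\le z'$ are points of $\Gamma$ in this range, then
$$\vartheta(z')\le e^2\vartheta(z),\qquad\vartheta(z)\le8\vartheta(e^2z)\le8e^2\vartheta(z').$$
So the values of $h$ at all such points are within an absolute factor of one number $h_1$. The contribution is at most $C\int_{-1}^1(1+h_1)e^{-ch_1^2s^2}ds\le C$.

*The range $r<1/e$.* Here $\theta W\le\min(h^2r,h^2/3)$. The part where $h^2r\le1$ contributes at most $e$. On the rest,
$$e^{\theta W}f\le(1+h)e^{-h^2/6}\le Ce^{-1/(8r)},$$
and the right side is integrable on $(0,1)$ against $dr/r$. ∎

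Fix $n_0$, and let $\tau=\inf\{n\ge n_0:S_n\ge V_n\phi(V_n)\}$. With $m$ as in Lemma 3.1, put
$$M_n=\int e^{\theta(z)W_n(z)}m(dz).$$
This is a martingale with $M_n\le e^{K/2}M_{n-1}$, and $M_n\to0$ a.s. by Lemma 2.1(c).

On $\{\tau>n_0\}$, (3.1) gives $M_{\tau\wedge n}\le e^{K/2}C_2$ for all $n\ge n_0$. By optional stopping and bounded convergence,
$$E[M_{n_0};\tau>n_0]=E[M_\tau;n_0<\tau<\infty]\le e^{K/2}C_2\,P(n_0<\tau<\infty).$$

The stopping time $\tau$ does not depend on $z_0$, and $M_{n_0}\to1$ as $z_0\to\infty$. By Fatou's lemma we may replace the left side by $P(\tau>n_0)$. Adding $P(\tau=n_0)$ gives
$$P(\tau<\infty)\ge e^{-K/2}/C_2.$$
This bound does not depend on $n_0$, so the event in Theorem 1.1 has positive probability. By the Hewitt–Savage law it has probability $1$. ∎

## 4. The limit law of Theorem 1.2

### 4.1 The limiting process

Under (1.6), $B_n$ is regularly varying with index $1/\alpha$. For large $z$, choose $n=n(z)$ with $B_n\sim z$. We use two standard facts.

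- The convergence criteria for triangular arrays [12, Chapter VII] show that $nEg(X/z)$ converges for every bounded $C^2$ function $g$ with $g(0)=0$. They also show that $(S_{[nt]}/z,V_{[nt]}^2/z^2)\Rightarrow(Y_t,[Y]_t)$ in the Skorokhod topology.
- Cramér's estimate [1] concerns a nonlattice Lévy process $L$ with nonmonotone paths. If $\theta_0>0$, $Ee^{\theta_0L_1}=1$ and $E|L_1|e^{\theta_0L_1}<\infty$, then $e^{\theta_0a}P(\sup_tL_t>a)$ has a finite positive limit as $a\to\infty$.

We abbreviate $\theta=\theta(z)$ and $W_k=W_k(z)$, and put $p_z(a)=P(\sup_{k\ge0}W_k>a)$.

**Lemma 4.1.** *The constants $\theta_0$ and $H$ exist. As $z\to\infty$,*
$$\theta\to\theta_0,\qquad Ee^{2\theta W_n}=O(1),\qquad\limsup Ee^{\theta W_n/2}<1.\tag{4.1}$$
*Moreover,*
$$\lim_{A_0\to\infty}\ \sup_{A>A_0}\ \limsup_{z\to\infty}\ \sup_{A_0\le a\le A}\big|e^{\theta a}p_z(a)-H\big|=0.\tag{4.2}$$

**Proof.** The jumps of $L$ are at most $1/2$, so $\Psi(t)=Ee^{tL_1}$ is finite for $t\ge0$. We have $EL_1=-\infty$ if $\alpha<2$, and $EL_1<0$ if $\alpha=2$.

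By scaling, $L_t$ has the law of $t^{1/\alpha}(Y_1-t^{1/\alpha}[Y]_1/2)$. This is positive with positive probability for small $t$, so $\Psi(\infty)=\infty$. Thus $\Psi=1$ has a unique positive root $\theta_0$. The process $L$ is either a Brownian motion with drift or has a nonzero absolutely continuous Lévy measure. So Cramér's estimate applies and gives $H$.

Taking $g(y)=e^{t(y-y^2/2)}-1$ shows that $Ee^{tW_n}$ is bounded for each $t\ge0$. By uniform integrability, $Ee^{tW_n}\to\Psi(t)$. Convexity in $t$ now gives (4.1).

By the maximal inequality,
$$P\big(\sup_{k\ge jn}W_k>0\big)\le(Ee^{\theta W_n/2})^j,$$
and a similar bound holds for $L$. With the functional convergence, this yields $\sup_kW_k\Rightarrow\sup_tL_t$. So for each $\delta>0$, all large $z$ and all $a$,
$$P(\sup L>a+\delta)-\delta\le p_z(a)\le P(\sup L>a-\delta)+\delta.$$
This implies (4.2). ∎

### 4.2 Estimation of the overshoot

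For $x\ge2$, let $\tau=\inf\{k:S_k>xV_k\}$. On $\{\tau<\infty\}$, define
$$y=\frac{S_\tau}{V_\tau},\qquad\zeta=\frac{V_\tau^2}{S_\tau},\qquad R=\frac{y^2-x^2}2.$$
Put $\zeta=\infty$ if $\tau=\infty$. Since $y^2/2=W_\tau(\zeta)\le W_{\tau-1}(\zeta)+1/2$, we have $0<R\le1/2$. The Cauchy–Schwarz inequality gives $\tau>x^2$. So Lemma 2.1(c) shows that
$$\zeta\to\infty\quad\text{a.s. as }x\to\infty.\tag{4.3}$$

Let $P_z$ be the measure under which the $X_i$ are i.i.d. with density $e^{\theta\xi_z}$ relative to their original law. Under $P_z$, the walk $W_k$ has positive drift, so $\tau<\infty$ a.s. Let $(\mathcal F_k)$ be the natural filtration. For bounded $\mathcal F_\tau$-measurable $U$,
$$E[e^{\theta W_\tau}U;\tau<\infty]=E_zU.\tag{4.4}$$

**Proposition 4.1.** *Let $\chi:[0,\infty)\to[0,1]$ be Lipschitz and vanish outside $[0,K]$. Then, as $\min(x,z)\to\infty$,*
$$E_z\big[\chi(\rho_\tau(z))(e^{-\theta R}-H)\big]\to0.$$

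**Proof.** Fix $0<\eta<1$ and $A>K+2$, and take $x^2/2>A$. Let $\sigma$ and $\sigma'$ be the first times at which $W_k$ exceeds $x^2/2-A$ and $x^2/2+1$, respectively. Then $\tau\le\sigma'$. Put
$$D=\max_{\sigma\le k\le\sigma'}\Big(\frac{|S_k-S_\sigma|}z+\frac{V_k^2-V_\sigma^2}{z^2}\Big).$$

*Step 1: $D$ is tight under $P_z$, uniformly given $\mathcal F_\sigma$.* By Markov's inequality,
$$P_z(W_{jn}\le A+1)\le e^{\theta(A+1)/2}(Ee^{\theta W_n/2})^j.$$
With (4.1) and the strong Markov property, this shows that $(\sigma'-\sigma)/n$ is tight. For an event $\mathcal E\in\mathcal F_{jn}$,
$$P_z(\mathcal E)^2\le(Ee^{2\theta W_n})^jP(\mathcal E).$$
So the tightness of the increments over $jn$ steps passes from $P$ to $P_z$.

*Step 2: $\rho_k$ is nearly constant.* Suppose that $D\le D_0$ and that $\rho_j\le K$ for some $j\in[\sigma,\sigma']$. Then $W_j=x^2/2+O(1)$. By (2.1), both $S_j/V_j$ and $V_j/z$ equal $x+O(1)$.

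Changing $S_j/z$ and $V_j^2/z^2$ by $O(1)$ changes these two ratios by $O(1/x)$. Hence
$$S_k>0\quad\text{and}\quad\rho_k-\rho_j=O(1/x)\qquad\text{for all }k\in[\sigma,\sigma'].$$
The implied constants depend only on $A$, $K$ and $D_0$.

If $\rho_\tau\le K$, then $W_\tau>x^2/2-K$, and so $\sigma<\tau$. Steps 1 and 2 therefore give
$$E_z\big|\chi(\rho_\tau)-\chi(\rho_\sigma)I(\sigma<\tau)\big|\to0.$$
It remains to estimate $E_z[e^{-\theta R}\mid\mathcal F_\sigma]$ on the event $\{\sigma<\tau,\ \rho_\sigma\le K\}$.

*Step 3: comparison with a constant barrier.* On this event, put
$$a=x^2/2-W_\sigma-\rho_\sigma\in[A-K-1,A].$$
Let $\tau_\pm$ be the first $k>\sigma$ with $W_k-W_\sigma>a\pm\eta$. Let $\nu$ be the first $k>\sigma$ with $|\rho_k-\rho_\sigma|>\eta$ or $S_k\le0$. Define $\tau'=\tau$ if $\tau<\nu$, and $\tau'=\tau_+$ otherwise.

By (2.1), $\tau<\nu$ implies $\tau_-\le\tau\le\tau_+$, while $\nu\le\tau$ implies $\nu\le\tau_+$. Thus $\tau'$ is a stopping time with
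$$\tau_-\le\tau'\le\tau_+,\qquad W_{\tau'}-W_\sigma>a-\eta.$$

Under $P_z$, the process $e^{-\theta(W_k-W_\sigma)}$, $k\ge\sigma$, is a positive martingale. Its conditional mean at $\tau_\pm$ is $p_z(a\pm\eta)$, by the change of measure. Optional sampling gives
$$p_z(a+\eta)\le E_z\big[e^{-\theta(W_{\tau'}-W_\sigma)}\mid\mathcal F_\sigma\big]\le p_z(a-\eta).$$

By Steps 1 and 2, $\nu>\sigma'$ with conditional probability tending uniformly to $1$. In that case $\tau'=\tau$ and $|R-(W_{\tau'}-W_\sigma-a)|\le\eta$. Both $e^{-\theta R}$ and $e^{-\theta(W_{\tau'}-W_\sigma-a)}$ are at most $e^{\theta\eta}$. Therefore
$$e^{\theta(a-\eta)}p_z(a+\eta)-o(1)\le E_z[e^{-\theta R}\mid\mathcal F_\sigma]\le e^{\theta(a+\eta)}p_z(a-\eta)+o(1).$$
Apply (4.2), and let $A\to\infty$ and $\eta\to0$. ∎

### 4.3 Estimation of the first crossing

Fix $z_0\ge1$ such that $\theta_0/2\le\theta(z)\le2\theta_0$ for $z\ge z_0$. On $[z_0,\infty)$, define the measure
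$$\mu(dz)=Hx\sqrt{\frac{\theta_0}{2\pi}}\,e^{-\theta(z)x^2/2}\frac{dz}z.$$
Put $\Pi(Z)=\mu((0,Z])$. This function is continuous, and it increases strictly to $\infty$ on $[z_0,\infty)$. As $x\to\infty$,
$$\sup_Z\big(\Pi(x^3Z)-\Pi(Z)\big)\le Cx\log x\,e^{-cx^2}\to0.\tag{4.5}$$

**Proposition 4.2.** *As $x\to\infty$, $\ \sup_Z|P(\zeta>Z)-e^{-\Pi(Z)}|\to0$.*

**Proof.** Fix $s>0$, and choose $Z$ with $\Pi(Z)=s$. Taking $U=1$ in (4.4) and integrating gives
$$s=E\Big[\int_{z_0}^Ze^{\theta W_\tau(z)}\mu(dz);\ \tau<\infty\Big].\tag{4.6}$$

On $\{\tau<\infty\}$, put $r=\zeta/z$. Then
$$W_\tau(z)=\frac{y^2}2r(2-r)=\frac{x^2}2+R-\rho_\tau(z),\qquad\rho_\tau(z)=\frac{y^2}2(1-r)^2.$$
Split the integral in (4.6) as $I_1+I_2+I_3+I_4$, over the following four ranges. We set every $I_j=0$ on $\{\tau=\infty\}$.

*The range $r\ge3$.* Here $W_\tau\le-3x^2/2$, so $I_1\le se^{-cx^2}$.

*The range $x^{-3}\le r<3$ with $|r-1|>1/2$.* Here $\rho_\tau\ge x^2/8$, so $I_2\le Cx\log x\,e^{-cx^2}$.

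*The range $r<x^{-3}$.* Here $0\le W_\tau\le2/x$. By (4.5), $I_3=(s-\Pi(\zeta))^++o(1)$ uniformly.

*The range $|r-1|\le1/2$.* Define $I_4'$ like $I_4$, with the additional factor $e^{-\theta R}$. Thus
$$I_4'=Hx\sqrt{\frac{\theta_0}{2\pi}}\int_{1/2}^{3/2}I(z_0\le\zeta/r\le Z)\,e^{-\theta(\zeta/r)y^2(1-r)^2/2}\,\frac{dr}r.$$
Both $I_4$ and $I_4'$ are bounded by a constant. The part of either integral where $\rho_\tau>K-1$ is at most $Ce^{-cK}$.

Choose $\chi$ in Proposition 4.1 equal to $1$ on $[0,K-1]$. Integrate that proposition against $\mu$ over $[z_0,Z]$, using (4.4) and the fact that $\Pi(z_1)\to0$ for each fixed $z_1$. Letting $K\to\infty$ afterwards gives
$$EI_4'-H\,EI_4\to0.$$

We have $y/x\to1$, and $\theta(\zeta/r)\to\theta_0$ by (4.3). Evaluating the Gaussian integral in $I_4'$ therefore gives
$$P(\zeta\le Z/2)-o(1)\le EI_4\le P(\zeta\le3Z/2)+o(1).$$

Now let $F$ be a vague subsequential limit of the distribution functions of $\Pi(\zeta)$. By (4.5), both $\Pi(Z/2)$ and $\Pi(3Z/2)$ tend to $s$. So at each continuity point $s>0$ of $F$, (4.6) becomes
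$$s=F(s)+\int_0^sF(t)\,dt.$$
The only solution is $F(s)=1-e^{-s}$. Since this limit is continuous, the convergence is uniform in $s$. Together with (4.3), this proves the proposition. ∎

### 4.4 Completion of the proof

Let $x=x_n\to\infty$. Since $V_n/B_n\Rightarrow[Y]_1^{1/2}\in(0,\infty)$, we have $B_n/x<V_n<xB_n$ with probability tending to $1$. On that event, the identity $V_\tau=\zeta y$ gives
$$\{\zeta\le B_n/x^3\}\subset\{\tau\le n\}\subset\{\zeta\le B_n\}.$$
Lemma 2.1(b) shows that $\inf_{z\ge1}\theta(z)>0$. Hence each fixed range $1\le z\le z_1$ contributes $o(1)$ to $\Lambda_n(x)$. In particular, $\Lambda_n(x)-\Pi(B_n)\to0$. As $\{T_n\le x\}=\{\tau>n\}$, Proposition 4.2 and (4.5) prove (1.7).

Next use $\theta(z)\to\theta_0$ and $\log B_n\sim\alpha^{-1}\log n$. At $x^2=2a\theta_0^{-1}\log_2n$, we get $\Lambda_n(x)\to\infty$ if $0<a<1$, and $\Lambda_n(x)\to0$ if $a>1$. The function $\Lambda_n$ decreases beyond a point that does not depend on $n$. Thus $\gamma_n^2\sim2\theta_0^{-1}\log_2n$.

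For the same reasons, if $x,x'\to\infty$ and $(x'^2-x^2)/2\to t$, then
$$\Lambda_n(x')=(e^{-\theta_0t}+o(1))\Lambda_n(x)+o(1).\tag{4.7}$$
Taking $x=\gamma_n$ and $x'=\gamma_n+t/(\theta_0\gamma_n)$ gives the Gumbel limit. ∎

## 5. The classical forms in Theorems 1.3 and 1.4

Let $EX=0$ and let $\ell$ be slowly varying. Then (1.6) holds with $\alpha=2$, and $\theta(z)\to1$.

### 5.1 Estimation of $\theta$

Put
$$g(y)=e^{y-y^2/2}-1-y,\qquad\Delta(z)=\frac{z^2}{\ell(z)}E\min\{|X/z|^3,|X/z|\}.$$
The standard estimates for truncated moments [2] give $\Delta(z)\to0$.

**Lemma 5.1.** *As $z\to\infty$,*
$$\theta(z)-1=-(2+o(1))\frac{z^2}{\ell(z)}Eg(X/z)=O(\Delta(z)).\tag{5.1}$$
*If $\varepsilon(z)$ is $O(1/\log_2z)$ or $o(1/\log_2z)$, then so is $\Delta(z)$. For fixed large $z_1$,*
$$\int_{z_1}^Z\Delta(z)\frac{dz}z\le C(1+\log^+\ell(Z)).\tag{5.2}$$

**Proof.** Let $F(t)=Ee^{t\xi_z}-1$. Then $F(\theta(z))=0$ and $F(1)=Eg(X/z)$. Uniformly for $1/2\le t\le2$,
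$$\Big|(y-y^2/2)e^{t(y-y^2/2)}-y-(t-\tfrac12)y^2I(|y|\le1)\Big|\le C\min(|y|^3,|y|).$$
Hence $F'(t)=z^{-2}\ell(z)(t-\frac12+O(\Delta(z)))$. The mean value theorem and the bound $|g(y)|\le C\min(|y|^3,|y|)$ give (5.1).

For the second assertion, write
$$E\min\{|X/z|^3,|X/z|\}=\frac3{z^3}\int_0^zs^2P(|X|>s)\,ds+\frac1z\int_z^\infty P(|X|>s)\,ds.$$
Then apply Karamata's theorem to the slowly varying function $\ell/\log_2$.

Finally, let $\tilde\ell(z)=E[zX^2/(z+|X|)]$. Then $|\tilde\ell-\ell|\le\ell\Delta$, and
$$z\tilde\ell'(z)=E\frac{z|X|^3}{(z+|X|)^2}\ge\frac{\ell(z)\Delta(z)}4.$$
So $\Delta\le8z\tilde\ell'/\tilde\ell$ for large $z$, which gives (5.2). ∎

### 5.2 The Darling–Erdős norming

Let $x=(2u(B_n))^{1/2}$ and $x'=(b_n+t)/a_n$. Since $\log B_n\sim\frac12\log n$, we have $(x'^2-x^2)/2\to t-\frac12\log\pi$. Also $\Lambda_n(x)\sim Q(B_n)/\sqrt\pi$. By (1.7) and (4.7),
$$P(a_nT_n-b_n\le t)=\exp\big\{-(e^{-t}+o(1))Q(B_n)\big\}+o(1).\tag{5.3}$$
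Here $B_n$ may be replaced by any asymptotically equivalent sequence, and $B_{n+1}/B_n\to1$. This proves Theorem 1.3(i).

Fix $0<\eta<1$, and choose $z_1$ so that $|\theta-1|\le\eta/2$ on $[z_1,\infty)$. The range $z\le z_1$ contributes $o(1)$ to $Q(Z)$, because $\theta$ is bounded below. The range $z\ge z_1$, $\log z\le(\log Z)^{1-\eta}$ contributes at most $(\log Z)^{-\eta}e^{\eta u(Z)/2}=o(1)$. On the remaining range,
$$1\le u(Z)/\log_2z\le(1-\eta)^{-1}+o(1).$$
Consequently, for $\lambda\in\mathbb R$,
$$(\theta(z)-1)\log_2z\to\lambda\quad\Longrightarrow\quad Q(Z)\to e^{-\lambda}.\tag{5.4}$$
With Lemma 5.1, this proves (1.2) when $\varepsilon(z)=o(1/\log_2z)$.

Under the hypothesis of Theorem 1.3(iii), take $\eta<1-\beta$. Then (5.1) and (5.2) give
$$|Q(Z)-1|\le o(1)+Cu(Z)e^{\eta u(Z)/2}(\log Z)^{\beta-1}\to0.$$

### 5.3 The Kolmogorov–Erdős test

Assume either $\varepsilon(z)=O(1/\log_2z)$ or the hypothesis of Theorem 1.3(iii). Write $I(\psi)=\int^\infty\psi e^{-\psi^2/2}dv/v$.

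Let $\psi$ satisfy (1.5), with $2\log_2v-C\le\psi^2(v)\le C\log_2v$. We claim that $J(\psi)$ and $I(\psi)$ converge together. Put $z=v/\psi(v)$. In the first case, $(\theta(z)-1)\psi^2(v)=O(1)$, and the claim follows. In the second case,
$$\psi\big|e^{-\theta(z)\psi^2/2}-e^{-\psi^2/2}\big|\le\Delta(z)(\log z)^{-1+o(1)}.$$
The right side is integrable against $dz/z$, by (5.2) applied to the ranges $2^j\le\log z<2^{j+1}$. This proves the claim.

Now let $\phi_n$ be nondecreasing, with
$$2\log_2n\le\phi_n^2\le3\log_2n\tag{5.5}$$
for large $n$. Put $\phi(v)=\phi_{\lceil v\rceil}$, and define
$$\psi_-^2(v)=2\int_{1/2}^1\phi^2(v^s)\,ds,\qquad\psi_+^2(v)=\int_3^4\phi^2(v^s)\,ds.$$
These functions are nondecreasing, and their squares have derivative $O(\log_2v/\log v)$ with respect to $\log v$. So the claim applies to them.

The convergence of $I(\phi)$ is unaffected by a substitution $v\mapsto v^s$. Hence $I(\psi_-)$ and $I(\psi_+)$ converge exactly when the series in (1.1) does.

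The strong law gives $V_n^2/n\to EX^2\in(0,\infty]$. Also $V_n^2\le\max_{i\le n}|X_i|\sum_{i\le n}|X_i|=o(n^2)$ a.s. So almost surely, for all large $n$,
$$n^{1/3}\le V_n\le n,\qquad\text{and hence}\qquad\psi_-(V_n)\le\phi_n\le\psi_+(V_n).\tag{5.6}$$
Theorem 1.1 now proves (1.1) under (5.5).

For a general $\phi_n$, let $\tilde\phi_n^2$ be the median of $2\log_2n$, $\phi_n^2$ and $3\log_2n$.

Suppose that the series for $\phi_n$ converges. Monotonicity gives $\phi_n\to\infty$ and $\phi_ne^{-\phi_n^2/2}\log n=O(1)$. Thus $\tilde\phi_n\le\phi_n$ eventually. The series for $\tilde\phi_n$ also converges, so the probability in (1.1) is $0$.

Suppose that the series diverges. Either $\tilde\phi_n\le\phi_n$ eventually, or $\tilde\phi_ne^{-\tilde\phi_n^2/2}\log n$ is unbounded. In both cases the series for $\tilde\phi_n$ diverges, so $S_n\ge\tilde\phi_nV_n$ infinitely often. By the convergent case, $S_n<V_n(3\log_2n)^{1/2}$ eventually. Therefore $\tilde\phi_n\ge\phi_n$ at all large crossing times. This completes the proof of Theorem 1.3. ∎

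### 5.4 The examples

For both choices of $w$ in Theorem 1.4, $w'\to0$ and $w''/w'^2\to0$. Integration by parts and l'Hôpital's rule give
$$\ell(z)\sim\frac{2e^{w(\log z)}}{w'(\log z)},\qquad\varepsilon(z)\sim\frac{w'(\log z)}2\to0.$$
So $X$ is in the domain of attraction of the normal law.

The tail of $|X|$ is regularly varying with index $-2$. We have $|g'(y)|\le C\min(y^2,1)$ and $g''(y)=y(y-2)e^{y-y^2/2}$. Potter's bounds [2] and two integrations by parts give
$$\frac{Eg(X/z)}{P(|X|>z)}\to(1-q)\int_0^\infty(y-2)e^{y-y^2/2}dy+q\int_0^\infty(y+2)e^{-y-y^2/2}dy.$$
The two integrals equal $1-\sqrt{2\pi e}\,\Phi(1)$ and $1+\sqrt{2\pi e}\,(1-\Phi(1))$. The limit is therefore $-\kappa$, and (5.1) yields
$$\theta(z)-1=(\kappa+o(1))\,w'(\log z).$$

In case (i), $(\theta(z)-1)\log_2z\to\kappa c$. The assertion follows from (5.3) and (5.4).

In case (ii), $\theta(z)-1=(\kappa c+o(1))\log_3z/\log_2z$. For $\phi^2(v)=2\log_2v+a\log_3v$, the integrand of $J(\phi)$ is
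$$(\log v)^{-1}(\log_2v)^{1/2-a/2-\kappa c+o(1)}.$$
Thus $J(\phi)<\infty$ if $a>3-2\kappa c$, and $J(\phi)=\infty$ if $a<3-2\kappa c$. By the first part of (5.6), $\phi^2(V_n)-\phi^2(n)=O(1)$ a.s. An arbitrarily small change of $a$ absorbs this difference, and Theorem 1.1 finishes the proof. ∎
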